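\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Abundance of finite invariant measures for entire and elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that transcendental entire functions preserving a probability measure equivalent to Lebesgue measure are abundant. We construct an entire function $F$ of finite order, with two singular values, such that $z\mapsto F(az+b)$ has such a measure for a set of parameters $(a,b)$ of positive Lebesgue measure. For a second entire function, and for elliptic functions, the good values of $a$ have density one at infinity. All these measures are metrically exact. The results follow from a theorem of Jakobson--Rees type for meromorphic functions of finite type, in which infinity may be an asymptotic value and the singular orbits may be recurrent and unbounded.
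\end{abstract}

\maketitle

\section{Introduction}

Call a meromorphic function $f:\C\to\oc$ \emph{stochastic} if it preserves a probability measure $\mu$ which is equivalent to Lebesgue measure on $\C$ and metrically exact, that is, $\mu(f^n(A))\to1$ whenever $\mu(A)>0$. Lebesgue almost every orbit of such a map is equidistributed with respect to $\mu$. Jakobson \cite{Ja} for quadratic interval maps, and Rees \cite{Re1} for rational maps, proved that finite invariant densities exist for sets of parameters of positive measure. We prove a theorem of this kind for transcendental entire functions and for elliptic functions.

In the transcendental case, finite invariant measures have been constructed under non-recurrence assumptions on the singular orbits. Mayer and Urba\'nski \cite{MU} decided when the invariant measure of a sub-hyperbolic function with polynomial Schwarzian derivative is finite. Kotus and \'Swi\c atek \cite{KS1} treated a large class of meromorphic Misiurewicz maps, and Kotus and Urba\'nski \cite{KU} non-recurrent elliptic functions. All these functions have poles. Moreover, Misiurewicz parameters form a null set \cite{AC,Ba}.

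For entire functions, the published results that we know are negative. The map $e^z$ is not recurrent \cite{Ly,Re2}, and every map of the cosine family has an escaping set of positive area \cite{Mc}. The case of $2\pi ie^z$ was left open in \cite{MU}. Dobbs and Skorulski \cite{DS} and Kotus and \'Swi\c atek \cite{KS2} showed that this map has no finite invariant density, and \cite{DS} records the existence of such densities for transcendental entire maps as an open question. Dobbs \cite{Do} then proved that Misiurewicz exponential maps are density points of \emph{hyperbolic} parameters, contrary to what Jakobson's theorem suggests. Aspenberg and Cui \cite{AC} remark that other entire families might behave more like rational maps.

The lower density at infinity of a set $A\subset\C$ is $\liminf_{T\to\infty}|A\cap D(0,T)|/(\pi T^2)$, where $|\cdot|$ denotes area.

\begin{thm}\label{A}
Let $\e>0$. There are transcendental entire functions $F_1$ and $F_2$, whose only finite singular values are the critical values $\pm1$, with the following properties.
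\begin{enumerate}
\item[(a)] $F_1$ has finite order. For every $b\in\C$, the map $z\mapsto F_1(az+b)$ is stochastic for a set of $a$ of lower density at least $1-\e$ at infinity.
\item[(b)] For every $b\in\C$, the map $z\mapsto F_2(az+b)$ is stochastic for a set of $a$ of density one at infinity.
\end{enumerate}
In both families the stochastic parameters $(a,b)$ contain a set of infinite Lebesgue measure in $\C^2$.
\end{thm}

Since there are only two singular values, each of these families is, up to affine conjugacy, a whole parameter space in the sense of Eremenko and Lyubich \cite{EL}.

\begin{thm}\label{B}
Let $F$ be a non-constant elliptic function for which $0$ is not a critical value. Then $z\mapsto F(\lambda z)$, and hence the conjugate map $\lambda F$, is stochastic for a set of $\lambda$ of density one at infinity.
\end{thm}

Both theorems come from one general statement. Fix an integer $d\ge2$ and a finite non-empty set $S\subset\overline\D\setminus\{0\}$. Let $\cM(S,d)$ be the class of transcendental meromorphic functions on $\C$, entire ones included, which have no finite asymptotic value, have all their finite critical values in $S$, and have local degree at most $d$ over $S$. Put
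\[
\br z=1+|z|,\qquad \delta(z)=\frac{\dist(z,S)}{\br z},\qquad
L(F)=\liminf_{z\to\infty}\frac{|zF'(z)|}{\br{F(z)}\,\delta(F(z))^{1-1/d}},
\]
where the limit is taken over points with $F(z)\notin S\cup\{\infty\}$. Call $F$ \emph{$r$-thick} if, for some $R$,
\[
\liminf_{z\to\infty}\frac{|D(z,r|z|)\cap\{|F|\le R\}|}{|z|^2}>0 .
\]
This is a local form of the condition that Eremenko and Lyubich \cite{EL} used to obtain escaping sets of zero area. Neither $L(F)$ nor thickness changes when $F$ is precomposed with an affine map.

\begin{thm}\label{main}
There are constants $r_0,L_0,C>0$, depending only on $S$ and $d$, with the following property. If $F\in\cM(S,d)$ is $r_0$-thick and $L_0<L(F)\le\infty$, then $f_\lambda(z)=F(\lambda z)$ is stochastic for a Borel set of $\lambda$ of lower density at least
\[
1-C\,L(F)^{-1/(3d^2)}
\]
at infinity. For these $\lambda$ the Julia set of $f_\lambda$ is $\oc$.
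\end{thm}

Thickness cannot be omitted. The cosine satisfies all the other assumptions, and by \cite{Mc} none of the maps $\cos\lambda z$ is stochastic. In the entire case the measures we obtain have very heavy tails: $\int\log^+|z|\,d\mu=\infty$ (Proposition~\ref{tail}). We do not treat functions with finite asymptotic values, and we prove no rate of mixing.

The usual proofs of Jakobson's theorem use upper bounds for the first two derivatives of the map. No useful bounds of this kind hold here, so we argue only with inverse branches and with a lower bound for the derivative. Several ideas are taken from earlier work. Excluding parameters by a single slow recurrence condition, which forces subexponential growth of derivatives, goes back to Benedicks and Carleson \cite{BC}. We use the transversality sum as in Tsujii \cite{Ts}, and a large parameter as in Wang and Young \cite{WY}. Lemma~\ref{shrink} is Przytycki's method of shrinking neighborhoods \cite{Pr}, see also \cite{GS}. The induction in Proposition~\ref{small} is in the spirit of \cite{NS,BRSS}. The functions $F_1$ and $F_2$ are built from an explicit planar tree. This construction was suggested by Bishop's examples \cite{Bi} and by the behavior of trivalent true trees \cite{ILRS}, but uses no result from these papers.

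\section{The class of functions and definitions}

\subsection{Definitions}
We refer to \cite{Be} for the basic iteration theory of meromorphic functions. The letters $C$ and $c$ denote positive constants depending only on $S$ and $d$, and $\asymp$ means equality up to such constants. We write $D(z,r)$ for a Euclidean disc and put
\[
B(z,r)=D(z,r\br z),\qquad \|Df(z)\|=|f'(z)|\frac{\br z}{\br{f(z)}}.
\]
The norm $\|Df\|$ obeys the chain rule. We have $\delta\le1$, and
\begin{equation}\label{near}
\delta(z)\le\e\le\tfrac13\quad\Longrightarrow\quad \dist(z,S)\le3\e .
\end{equation}
Fix $\rho_0\le1/4$ such that the discs $D(s,2\rho_0)$, $s\in S$, are pairwise disjoint. Let $m$ be the probability measure on $\C$ with density proportional to $\br z^{-4}$.

An \emph{orbit} is a finite sequence $z_j=f^j(z_0)$ of points of $\C$, and we abbreviate $\delta_j=\delta(z_j)$. The countably many points that are eventually mapped to $\infty$ are ignored in estimates of measure.

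We use Koebe's theorems in the following form.

\begin{lem}\label{koebe}
Let $\psi$ be holomorphic and injective on $D(w,R)$.
\begin{enumerate}
\item[(K1)] If $\psi$ omits $a$, then $R|\psi'(w)|\le4|\psi(w)-a|$.
\item[(K2)] If $t<1$ and $u,u'\in D(w,tR)$, then $|\psi(u')-\psi(u)|\le16R(1-t)^{-3}|\psi'(u)|$.
\item[(K3)] On $\overline D(w,R/2)$ we have $|\psi'|\asymp|\psi'(w)|$. If $\psi$ omits a point of $S$, then also $\br\psi\asymp\br{\psi(w)}$ there, and for Borel sets $E\subset\overline D(w,R/2)$
\[
m(\psi(E))\asymp R^{-2}|E|\;m\bigl(\psi(D(w,R/2))\bigr).
\]
\end{enumerate}
\end{lem}

The assertion about $\br\psi$ holds because (K1) gives $|\psi'|\le8\br\psi/R$ on $\overline D(w,R/2)$.

\subsection{Expanding functions}
Let $f\in\cM(S,d)$. If $V\subset\C\setminus S$ is a simply connected domain, then $f$ maps every component of $f^{-1}(V)$ conformally onto $V$. If $D(s,\rho)\cap S=\{s\}$, then, as $s$ is not an asymptotic value, every component of $f^{-1}(D(s,\rho))$ is the image of a conformal map $\psi$ on $\D$ with
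\begin{equation}\label{root}
f(\psi(\zeta))=s+\rho\zeta^q,\qquad 1\le q\le d .
\end{equation}
We say that $f$ is \emph{$L$-expanding} if
\begin{equation}\label{E}
\|Df(z)\|\ge L\,\delta(f(z))^{1-1/d}\qquad\text{whenever } f(z)\ne\infty .
\end{equation}

\begin{lem}\label{large}
If $F\in\cM(S,d)$ and $L<L(F)$, then $f_\lambda(z)=F(\lambda z)$ is $L$-expanding for all sufficiently large $|\lambda|$.
\end{lem}

\begin{proof}
With $w=\lambda z$ we have $\|Df_\lambda(z)\|=(|\lambda|+|w|)|F'(w)|/\br{F(w)}$. Hence \eqref{E} holds for all $\lambda$ when $w$ is outside some compact set. On that compact set $|F'|/(\br F\delta(F)^{1-1/d})$ is bounded below. Indeed, it tends to $\infty$ at the poles, and the local degrees over $S$ are at most $d$.
\end{proof}

\subsection{Free discs}
Let $z_0,\dots,z_n$ be an orbit and $V$ a domain containing $z_n$. The \emph{pullback of $V$ to time $j$} is the component $V_j$ of $f^{-(n-j)}(V)$ that contains $z_j$.

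\begin{dfn}
A disc $V=B(z_n,r)$ is \emph{free} along the orbit if $V_0,\dots,V_n$ miss $S$. A disc $V=D(s,\rho)\ni z_n$, with $s\in S$ and $\rho\le\rho_0$, is \emph{free} if $V_0,\dots,V_{n-1}$ miss $S$.
\end{dfn}

In the first case $f^n:V_0\to V$ is conformal. In the second case, if $n\ge1$, there is a conformal map $\psi:\D\to V_0$ with $f^n(\psi(\zeta))=s+\rho\zeta^q$ and $q\le d$.

\begin{lem}\label{free}
\begin{enumerate}
\item[(a)] If $B(z_n,r)$ is free, then $\|Df^n(z_0)\|\ge r/(4\delta_0)$.
\item[(b)] If $n\ge1$, $D(s,\rho)$ is free and $|z_n-s|\le2^{-d}\rho$, then
\[
\|Df^n(z_0)\|\ge c\,\rho^{1/d}\delta_n^{1-1/d}/\delta_0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is (K1) for the inverse branch. In (b) we have $z_0=\psi(\zeta)$ with $|\zeta|\le1/2$, so $|\psi'(\zeta)|\le8\dist(z_0,S)$ by (K1). Moreover
\[
|(f^n)'(z_0)\psi'(\zeta)|=q\rho|\zeta|^{q-1}\ge\rho^{1/d}|z_n-s|^{1-1/d},
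\]
and $\br{z_n}\le3$.
\end{proof}

\section{Slowly recurrent functions}

In Sections 3--5 we assume that $L\ge L_0$, where $L_0=L_0(S,d)$ will be increased finitely many times. Put
\[
Q=L^{1/(6d^2)},\qquad \eta_k=(Qk)^{-2d}\quad(k\ge1),\qquad\text{so that}\quad\sum_{k\ge1}\eta_k^{1/d}\le2Q^{-2}.
\]
In particular every $\eta_k$ is as small as we wish. In this section $f\in\cM(S,d)$ is $L$-expanding. Write $D_k(s)=\|Df^k(s)\|$ and consider the conditions
\begin{align*}
(R_n)&\qquad f^k(s)\in\C\ \text{ and }\ \delta(f^k(s))\ge\eta_k &&\text{for all } s\in S,\ 1\le k\le n,\\
(G_n)&\qquad D_k(s)\ge k^6\eta_k^{-2d} &&\text{for all } s\in S,\ 1\le k\le n .
\end{align*}
Both are empty for $n=0$.

\begin{dfn}
An $L$-expanding function is \emph{slowly recurrent} if $(R_n)$ holds for every $n$.
\end{dfn}

\subsection{Pullbacks}
The next lemma says that a disc can fail to be free only if the orbit came very close to $S$.

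\begin{lem}\label{shrink}
Assume $(R_n)$ and $(G_n)$, and let $z_0,\dots,z_n$ be an orbit.
\begin{enumerate}
\item[(a)] If $r\le1/4$ and $B(z_n,r)$ is not free, then either $\delta_n<2r$, or $\delta_{n-k}\le r\eta_k^{2d-1}$ for some $1\le k\le n$.
\item[(b)] If $z_n\in D(s,\rho)$, $\rho\le\rho_0$, and $D(s,\rho)$ is not free, then $\delta_{n-k}\le\eta_k^{2d-1}$ for some $1\le k\le n$ with $\eta_k<2\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $t_k=r(1+\frac1{k+1})$. Let $k\ge0$ be least such that the pullback of $B(z_n,t_k)$ to time $n-k$ contains a point $s'\in S$. If $k=0$, then $\delta_n<2r$.

If $k\ge1$, the pullbacks of $B(z_n,t_{k-1})$ to the times $n,\dots,n-k+1$ miss $S$. So $f^k$ has an inverse branch $\psi$ on this disc with $\psi(z_n)=z_{n-k}$. The point $u=f^k(s')$ lies in $B(z_n,t_k)$, and $\psi(u)=s'$. Since $\br u\ge\br{z_n}/2$, we have $|\psi'(u)|\le4/(D_k(s')\br{z_n})$. Since $1-t_k/t_{k-1}=(k+1)^{-2}$, (K2) and $(G_n)$ give
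\[
\delta_{n-k}\le|z_{n-k}-s'|\le\frac{Crk^6}{D_k(s')}\le Cr\eta_k^{2d}\le r\eta_k^{2d-1}.
\]

(b) Let $\psi_*$ parametrize the pullback of $D(s,2\rho)$ to time $n-1$ as in \eqref{root}. The pullback of $D(s,\rho)$ lies in $\psi_*(D(0,\theta))$, where $\theta=2^{-1/d}$. Put $t_k=\theta+\frac{1-\theta}{k+1}$. Let $k\ge1$ be least such that the pullback of $\psi_*(D(0,t_k))$ to time $n-k$ contains a point $s'\in S$.

As before, there is a univalent map $\psi$ on $D(0,t_{k-1})$ with $f^k(\psi(\zeta))=s+2\rho\zeta^q$, and both $z_{n-k}$ and $s'$ lie in $\psi(D(0,t_k))$. At $u=\psi^{-1}(s')$ we have $|\psi'(u)|\le C/D_k(s')$. Also $1-t_k/t_{k-1}\ge ck^{-2}$. So (K2) gives
\[
\delta_{n-k}\le Ck^6/D_k(s')\le\eta_k^{2d-1}.
\]
Finally $f^k(s')\in D(s,2\rho)$, so $\eta_k<2\rho$ by $(R_n)$.
\end{proof}

\subsection{Growth of derivatives}
For an orbit in $\C\setminus S$ put
\[
\Delta(i,j)=\|Df^{j-i}(z_i)\|\,(\delta_i/\delta_j)^{1-1/d}.
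\]
Then $\Delta(i,j)\Delta(j,k)=\Delta(i,k)$. For $\e>0$ let $p(\e)$ be the least $p\ge1$ with $\eta_p^{2d}\le\e$.

\begin{lem}\label{recover}
Let $z_0,\dots,z_p$ be an orbit in $\C\setminus S$ with $p=p(\delta_0)$. If $(R_p)$ and $(G_p)$ hold, then $\Delta(0,n)\ge2$ for some $1\le n\le p$.
\end{lem}

\begin{proof}
If $p=1$, then \eqref{E} gives $\Delta(0,1)\ge L\delta_0\ge L\eta_1^{2d}=Q^{2d^2}\ge2$.

Let $p\ge2$. By minimality $\delta_0<\eta_{p-1}^{2d}$, so $\delta_0^{1/d}\le C\eta_p^2$. Put $r=2^{-d}\eta_p/6$.

\emph{Case 1: $\delta_n\le2r$ for some $1\le n\le p$.} By \eqref{near}, $|z_n-s|\le2^{-d}\eta_p$ for some $s\in S$. By $(R_p)$ the disc $D(s,\eta_p)$ misses $f^k(S)$ for $1\le k\le p$, so it is free along $z_0,\dots,z_n$. Lemma~\ref{free}(b) gives
\[
\Delta(0,n)\ge c(\eta_p/\delta_0)^{1/d}\ge c/\eta_p\ge2 .
\]

\emph{Case 2: $\delta_n>2r$ for all $1\le n\le p$.} We also have $\delta_0\ge\eta_p^{2d}>r\eta_p^{2d-1}$. So $B(z_p,r)$ is free by Lemma~\ref{shrink}(a). Lemma~\ref{free}(a) gives
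\[
\Delta(0,p)\ge r\delta_0^{-1/d}/4\ge c/\eta_p\ge2 . \qedhere
\]
\end{proof}

\begin{prop}\label{growth}
$(R_n)$ implies $(G_n)$. More precisely, it implies
\begin{equation}\label{gr}
D_n(s)\ge cL\,\eta_n\,2^{n^{3/4}/2}\qquad\text{for all } s\in S .
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$, so $(G_{n-1})$ holds. Let $z_j=f^j(s)$. For $1\le j\le n$ we have $\delta_j\ge\eta_n$, and therefore $p(\delta_j)\le P:=\lceil n^{1/4}\rceil$.

Put $j_0=1$. As long as $j_i+p(\delta_{j_i})\le n$, we have $p(\delta_{j_i})\le n-1$, and Lemma~\ref{recover} provides $j_{i+1}\in(j_i,j_i+p(\delta_{j_i})]$ with $\Delta(j_i,j_{i+1})\ge2$. The process stops at some $j=j_l$ with $j+P>n$. Since $j\le1+lP$, we get $l\ge n/P-1\ge n^{3/4}/2-1$.

By Lemma~\ref{shrink}(a), the disc $B(z_n,\eta_n/3)$ is free along $z_j,\dots,z_n$. We apply \eqref{E} to the first iterate and Lemma~\ref{free}(a) to the last $n-j$ iterates, and obtain
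\[
D_n(s)\ge L\delta_1^{1-1/d}\cdot2^l\Bigl(\frac{\delta_j}{\delta_1}\Bigr)^{1-1/d}\cdot\frac{\eta_n}{12\,\delta_j}\ge\frac{L\,2^l\eta_n}{12}.
\]
This is \eqref{gr}. Since $L=Q^{6d^2}$ and $6d^2>4d^2+2d$, the right side of \eqref{gr} exceeds $n^6(Qn)^{4d^2}$ for all $n$ once $L_0$ is large.
\end{proof}

\begin{cor}\label{julia}
The Julia set of a slowly recurrent function is $\oc$.
\end{cor}

\begin{proof}
A function with finitely many singular values has no wandering domains and no Baker domains, see \cite[Section 4]{Be}. So if the Fatou set is not empty, there is a non-repelling cycle in $\C$ or a cycle of Herman rings. By slow recurrence no point of $S$ is periodic, and in a Herman ring we can choose an invariant curve whose orbit misses $S$. In either case some point $z_0$ has an orbit that is relatively compact in $\C\setminus S$, with $\|Df^n(z_0)\|$ bounded. Repeated use of Lemma~\ref{recover} shows that this is impossible.
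\end{proof}

\section{Invariant measures}

In this section $f$ is slowly recurrent. By Proposition~\ref{growth}, Lemma~\ref{shrink} applies for every $n$.

\subsection{Estimates for the images of Lebesgue measure}
Let $r_n(z)$ be the supremum of the numbers $r$ for which $B(f^n(z),r)$ is free along the orbit of $z$, and $r_n(z)=0$ if there is no such $r$.

\begin{prop}\label{small}
There is $H=H(S,d)\ge1$ such that, for all $n\ge0$ and $\e,r>0$,
\begin{equation}\label{Z}
m(\delta\circ f^n\le\e)\le H\e^{1/d},\qquad m(r_n<r)\le3Hr^{1/d}.
\end{equation}
\end{prop}

\begin{proof}
Choose $\e_0$ such that $\sqrt{\e_0}\le\rho_0$ and $3\sqrt{\e_0}\le2^{-d}$. For large $H$ the first inequality is trivial if $n=0$ or $\e>\e_0$. We use induction on $n$. Let $n\ge1$, $\e\le\e_0$ and $\rho=\sqrt\e$. If $\delta(f^n(z))\le\e$, then $|f^n(z)-s|\le3\e$ for some $s\in S$.

Consider first the points for which $D(s,\rho)$ is free. They lie in pairwise disjoint pullbacks $\psi(\D)$ which miss $S$, and in each of them they lie in $\psi(\{|\zeta|\le(3\sqrt\e)^{1/d}\})$. By (K3) their total measure is at most $C_1\e^{1/d}$, with $C_1=C_1(S,d)$.

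By Lemma~\ref{shrink}(b) and the induction hypothesis, the other points have measure at most
\[
H\sum_{\eta_k<2\rho}\eta_k^{2-1/d}\le H(2\rho)^{2/d}\sum_k\eta_k^{1/d}\le\tfrac12H\e^{1/d}.
\]
Here we used $2-1/d\ge3/d$. The induction closes if $H\ge2C_1$.

The second inequality is trivial for $r>1/4$. For $r\le1/4$, Lemma~\ref{shrink}(a) and the first inequality give
\[
m(r_n<r)\le H(2r)^{1/d}+Hr^{1/d}\sum_k\eta_k^{2-1/d}\le3Hr^{1/d}. \qedhere
\]
\end{proof}

\begin{lem}\label{ui}
For all $n$, all $r>0$ and all Borel sets $A\subset\C$,
\[
m(f^{-n}(A))\le Cr^{-2}|A|+Cr^{1/d}.
\]
\end{lem}

\begin{proof}
Consider the image under $f^n$ of the restriction of $m$ to $\{r_n\ge3r\}$. Its density at $w$ is a sum over inverse branches $\psi$ that are defined on $B(w,2r)$ and omit $S$. By (K3), the term belonging to $\psi$ is at most $Cr^{-2}m(\psi(B(w,r)))$. The sets $\psi(B(w,r))$ are disjoint, so the density is at most $Cr^{-2}$. The rest of $m$ is controlled by \eqref{Z}.
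\end{proof}

We now fix the constant of Theorem~\ref{main}. Let $r_0\le1/4$ satisfy $3H(5r_0)^{1/d}\le1/2$. It does not depend on $L$.

\begin{lem}\label{stay}
If $f$ is $r_0$-thick, there are $R,\kappa>0$ such that $m(|f^n|\le R)\ge\kappa$ for all $n\ge1$.
\end{lem}

\begin{proof}
Let $E=\{|f|\le R\}$. For large $R$ there is $\kappa'>0$ with $|E\cap B(w,r_0)|\ge\kappa'|B(w,r_0)|$ for all $w\in\C$. For large $|w|$ this is thickness, and for bounded $w$ it is achieved by increasing $R$.

Cover $\C$ with bounded multiplicity by discs $B_i=B(w_i,r_0)$. If $r_n(z)\ge5r_0$ and $f^n(z)\in B_i$, then $B(w_i,2r_0)\subset B(f^n(z),4r_0)$. So $z\in\psi(B_i)$ for an inverse branch $\psi$ of $f^n$ that is defined on $B(w_i,2r_0)$ and omits $S$. Summing over all such branches and using (K3), we get
\[
\frac12\le\sum_i\sum_\psi m(\psi(B_i))\le\frac C{\kappa'}\sum_i m(f^{-n}(B_i\cap E))\le\frac C{\kappa'}\,m(|f^{n+1}|\le R). \qedhere
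\]
\end{proof}

\subsection{Existence and metric exactness}

\begin{thm}\label{stoch}
A slowly recurrent $r_0$-thick function is stochastic.
\end{thm}

\begin{proof}
\emph{Existence.} Let $\mu$ be a vague limit on $\C$ of a subsequence of $\mu_N=\frac1N\sum_{n=1}^Nf^n_*m$. By Lemma~\ref{stay}, $\mu(\overline D(0,R))\ge\kappa$. The bound of Lemma~\ref{ui} passes to $\mu(A)$ for open sets $A$, so $\mu$ is absolutely continuous.

If $u\ge0$ is continuous with compact support in $\C$, then $u\circ f$ is continuous and non-negative on $\C$. Along the subsequence we get
\[
\int u\circ f\,d\mu\le\liminf\int u\circ f\,d\mu_N=\int u\,d\mu .
\]
Thus $f_*\mu\le\mu$. The two measures have the same finite mass, so they are equal. We normalize $\mu$ to be a probability measure.

\emph{Exactness.} Let $\mu(A)>0$. By \eqref{Z}, absolute continuity and invariance, there are $r$ and $R'$ such that
\[
\mu\bigl(r_n<3r\ \text{ or }\ |f^n|>R'\bigr)\le\mu(A)/2\qquad\text{for all } n .
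\]
Hence some Lebesgue density point $z$ of $A$ satisfies $r_n(z)\ge3r$ and $|f^n(z)|\le R'$ for infinitely many $n$. Along a subsequence $f^n(z)\to w$, and there are inverse branches $\psi_n$ of $f^n$ on $D(w,2r)$ with $\psi_n(f^n(z))=z$. Put $B=D(w,r)$.

We claim that $\psi_n'(w)\to0$. Otherwise, by Koebe's theorem, infinitely many $f^n$ are holomorphic and uniformly bounded on a fixed disc around $z$. This is impossible, because repelling periodic points are dense in $\C$ by Corollary~\ref{julia}. Since $z$ is a density point, (K3) now gives $|B\setminus f^n(A)|\to0$ along the subsequence.

Choose a neighborhood $U\subset B$ of a repelling periodic point, of period $q$, with $f^q(U)\supset U$. The sets $f^{qk}(U)$ increase with $k$. By the theorems of Montel and Picard their union omits at most two points. Let $K\subset\C$ be a compact set avoiding these points. Then $K\subset f^l(K')$ for some $l$ and some compact set $K'\subset B$ near which $f^l$ is holomorphic. As $(f^l)'$ is bounded on $K'$, we obtain
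\begin{equation}\label{fill}
|K\setminus f^{n+l}(A)|\to0\qquad\text{along the subsequence.}
\end{equation}
We can take $\mu(K)$ arbitrarily close to $1$, and $\mu(f^n(A))$ is non-decreasing in $n$ by invariance. So $\mu(f^n(A))\to1$.

\emph{Equivalence.} Let $A=\{d\mu/dm>0\}$. By invariance $A\setminus f^{-n}(A)$ has zero area, hence so does $f^n(A)\setminus A$. Now \eqref{fill} gives $|K\setminus A|=0$ for every $K$ as above. Thus $\mu$ is equivalent to Lebesgue measure.
\end{proof}

\begin{prop}\label{tail}
If the function in Theorem~\ref{stoch} is entire, then $\int\log^+|z|\,d\mu=\infty$.
\end{prop}

\begin{proof}
Choose $r\le1/4$ with $m(r_n<5r)\le\kappa/2$ for all $n$, and cover $\overline D(0,R)$ by finitely many discs $B(w_i,r)$. Consider the part of $f^n_*m$ on $B(w_i,r)$ that comes from inverse branches defined on $B(w_i,2r)$ and omitting $S$. As in Lemma~\ref{stay}, these parts have total mass at least $\kappa/2$. By (K3) each of them has a density comparable to a constant. So on one of these discs, say $B$, the density of $\mu$ is bounded below by some $\gamma>0$. By invariance,
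\[
\int\log^+|z|\,d\mu=\int\log^+|f^n|\,d\mu\ge\gamma\int_B\log^+|f^n|\,dx\,dy .
\]
If the right side were bounded in $n$, subharmonicity would make $(f^n)$ locally bounded on $B$. This contradicts Corollary~\ref{julia}.
\end{proof}

\section{Most parameters are slowly recurrent}

\begin{prop}\label{excl}
Let $F\in\cM(S,d)$, and suppose that $f_\lambda(z)=F(\lambda z)$ is $L$-expanding for all $\lambda$ in $\mathcal A=\{T\le|\lambda|\le2T\}$. Then the set of $\lambda\in\mathcal A$ for which $f_\lambda$ is not slowly recurrent has area at most $CQ^{-2}T^2$.
\end{prop}

\begin{proof}
Fix $n\ge1$ and $s\in S$. Let $\lambda\in\mathcal A$ be such that $f=f_\lambda$ satisfies $(R_{n-1})$, and hence $(G_{n-1})$. Write $z_j=f^j(s)$ and $D_j=D_j(s)$, with $D_0=1$. Note that $f_{\lambda e^t}(z)=f(e^tz)$.

\emph{Step 1: transversality.} We have $|z_j/(f^j)'(s)|\le2/D_j$ and $\sum_{j=1}^{n-1}1/D_j\le2Q^{-2}$. Since $s\ne0$, for large $L_0$ this gives
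\begin{equation}\label{trans}
|\tau|\ge|s|/2,\qquad\text{where}\quad\tau=\sum_{j=0}^{n-1}\frac{z_j}{(f^j)'(s)} .
\end{equation}
The derivative of $t\mapsto e^tf^{n-1}_{\lambda e^t}(s)$ at $t=0$ equals $(f^{n-1})'(s)\tau\ne0$. So the parameters which satisfy $(R_{n-1})$ and $f^n_\lambda(s)=\infty$ are isolated from each other, and form a countable set.

It remains to estimate the set $X_{n,s}$ of all $\lambda\in\mathcal A$ which satisfy $(R_{n-1})$, $f_\lambda^n(s)\in\C$ and $\delta(f^n_\lambda(s))<\eta_n$. Assume from now on that $\lambda\in X_{n,s}$.

\emph{Step 2: coordinates along the singular orbit.} There is $s'\in S$ with $|z_n-s'|\le3\eta_n$. Put $\rho=\sqrt{\eta_n}$. The disc $D(s',\rho)$ is free along $z_1,\dots,z_n$. Otherwise Lemma~\ref{shrink}(b) would give $1\le k\le n-1$ with
\[
\delta_{n-k}\le\eta_k^{2d-1}\le(2\rho)^3<\eta_n,
\]
contrary to $(R_{n-1})$. Hence there are univalent maps $\psi_0,\dots,\psi_{n-1}$ on $\D$ and a point $\zeta_*$ such that, with $\psi_n(\zeta)=s'+\rho\zeta^q$,
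\[
f\circ\psi_j=\psi_{j+1},\qquad\psi_j(\zeta_*)=z_j,\qquad|\zeta_*|\le(3\rho)^{1/d}\le\tfrac14 .
\]
The maps $\psi_1,\dots,\psi_{n-1}$ omit $S$.

Put $b=|\psi_0'(\zeta_*)|$. We claim that $b\le1$. Take $|\zeta|=1/2$ and $x=\psi_0(\zeta)$. Then $|\psi_1'(\zeta)|\le C\dist(f(x),S)$, by (K1) if $n\ge2$ and by direct computation if $n=1$. By \eqref{E}, $|f'(x)|\ge L\dist(f(x),S)/\br x$. Thus $|\psi_0'(\zeta)|\le C\br x/L$. By (K2) and (K3), $\br x\le2+Cb$ and $b\le C|\psi_0'(\zeta)|$. So $b\le C(1+b)/L$, and the claim follows.

\emph{Step 3: moving the parameter.} For $0\le j\le n-1$, (K3) and the claim give
\[
|\psi_j|\le C\br{z_j},\qquad|\psi_j'|\asymp bD_j\br{z_j}\qquad\text{on }\overline D(0,\tfrac12).
\]
So the holomorphic vector field $Y_j=\psi_j/\psi_j'$ satisfies $|Y_j|\le C/(bD_j)$ on this disc. Its flow $\Theta_j^t$, in complex time $t$, satisfies $\psi_j(\Theta_j^t(\zeta))=e^t\psi_j(\zeta)$. Define
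\[
\zeta_0(t)=\zeta_*,\qquad\zeta_{j+1}(t)=\Theta_j^t(\zeta_j(t)).
\]
The $j$-th flow moves points by at most $C|t|/(bD_j)$, and $\sum_{j=0}^{n-1}1/D_j\le2$. So there is $c_1=c_1(S,d)\in(0,1)$ such that $\zeta_1,\dots,\zeta_n$ are defined and holomorphic for $|t|<c_1b$, with values in $D(0,1/2)$.

By induction on $j$ we have $f^j_{\lambda e^t}(s)=\psi_j(\zeta_j(t))$. With $h=\zeta_n$, this gives
\[
f^n_{\lambda e^t}(s)=s'+\rho\,h(t)^q\qquad(|t|<c_1b).
\]
Moreover $h'(0)=\sum_jY_j(\zeta_*)=\tau/\psi_0'(\zeta_*)$, so $|h'(0)|\ge c/b$ by \eqref{trans}. As $|h|\le1$, Cauchy's estimate gives $|h''|\le C/b^2$ for $|t|<c_1b/2$. Therefore there is $c_2=c_2(S,d)\in(0,c_1)$ with
\[
|h(t)-h(t')|\ge c|t-t'|/b\qquad\text{for }|t|,|t'|<c_2b .
\]
If $|t|<c_2b$ and $\lambda e^t\in X_{n,s}$, then $\rho|h(t)|^q\le3\eta_n$, so $|h(t)|\le C\eta_n^{1/(2d)}$. These $t$ therefore form a set of area at most $Cb^2\eta_n^{1/d}$.

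\emph{Step 4: summation.} In the coordinate $\log\lambda$, each point of $X_{n,s}$ is the center of a disc of radius at most $1$ in which $X_{n,s}$ has relative area at most $C\eta_n^{1/d}$. By the $5r$-covering lemma, countably many of these discs cover $X_{n,s}$ and remain disjoint after being shrunk by the factor $5$. Their total area is therefore bounded, and $|X_{n,s}|\le C\eta_n^{1/d}T^2$. We now sum over $n$ and $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a finite $L$ with $L_0\le L<L(F)$. By Lemma~\ref{large} and Proposition~\ref{excl}, applied to dyadic annuli, the slowly recurrent parameters have lower density at least $1-CL^{-1/(3d^2)}$ at infinity. They form a Borel set. Every $f_\lambda$ is $r_0$-thick, so Theorem~\ref{stoch} and Corollary~\ref{julia} apply to these parameters. Take the union of these sets over a sequence $L\to L(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
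Conjugating by a dilation, we may assume that the set $S$ of finite critical values of $F$ lies in $\overline\D$. This only rescales $\lambda$. Then $F\in\cM(S,d)$ for some $d$. By periodicity and the last step in the proof of Lemma~\ref{large}, $|F'|/(\br F\delta(F)^{1-1/d})$ is bounded below on $\C$. So $L(F)=\infty$. By periodicity, $F$ is also $r$-thick for every $r$. Theorem~\ref{main} applies.
\end{proof}

\section{Thick entire functions}

From now on $S=\{-1,1\}$ and $d=4$. We need an entire function which is bounded on a definite part of the plane at every scale, although it has bounded local degrees and no finite asymptotic value.

\begin{prop}\label{G}
There are an entire function $G\in\cM(S,4)$ of finite order and a constant $K>1$ with the following properties.
\begin{enumerate}
\item[(a)] $G(\pm1)=1$ and $G'(\pm1)\ne0$.
\item[(b)] For all large $t$, the annulus $\{t\le|u|\le Kt\}$ contains a disc of radius $t/K$ on which $|G|\le6$.
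\end{enumerate}
\end{prop}

\subsection{A tree and its Riemann surface}
Place vertices $o_0,o_1,o_2,\dots$ at the points $0,1,2,\dots$ of the real axis, and join them by edges $e_n=[o_n,o_{n+1}]$. For each $n\ge1$ attach at $o_n$ a binary tree $\cT_n$ in the upper half-plane, and its mirror image $\cT_n'$ in the lower half-plane. The tree $\cT_n$ has $2^j$ edges of generation $j$ for $0\le j\le n$. Its edge of generation $0$ starts at $o_n$, and each edge of generation $j<n$ splits into two. The result is a planar tree $\cT$ with one end, whose vertices have degree $1$, $3$ or $4$.

Walk around $\cT$ and label the successive sides of edges by the intervals $[k,k+1]$, $k\in\mathbb Z$. We let $0$ correspond to $o_0$ and $[0,1]$ to the upper side of $e_0$, so that $x\mapsto-x$ corresponds to reflection. Let $b_n$ be the least positive integer corresponding to $o_n$. Then $b_1=1$ and $b_{n+1}-b_n=2^{n+2}-1$. The sides of $\cT_n$ and the upper side of $e_n$ fill $[b_n,b_{n+1}]$.

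In the closed half-plane $\{\operatorname{Im}\tau\ge0\}$, glue the two intervals belonging to each edge by the orientation reversing isometry. We obtain a Riemann surface $X\supset\cT$, homeomorphic to the plane, with a flat metric that has cone angle $\pi\deg v$ at each vertex $v$. Closed walks in a tree have even length, so the gluing maps have the form $x\mapsto2j-x$ with $j\in\mathbb Z$. Hence $-\cos\pi\tau$ defines a holomorphic function $g$ on $X$.

Each half-strip $\{k\le\operatorname{Re}\tau\le k+1\}$ is mapped by $g$ homeomorphically onto a closed half-plane, and finitely many half-strips meet at each vertex. It follows that $g$ is a covering over $\C\setminus S$, that $g^{-1}(S)$ is the set of vertices, that the local degree at $v$ is $\deg v$, and that all components of $g^{-1}(D(\pm1,1))$ are relatively compact.

Put $\|\tau\|=\max(|\operatorname{Re}\tau|,\operatorname{Im}\tau)$, and let $X_n\subset X$ be the image of $\{b_n\le\|\tau\|\le b_{n+1}\}$. These sets overlap only in sets of zero area. For an edge $e$, let $\Pi_e$ be the unit square formed by the two rectangles $[k,k+1]\times[0,\frac12]$ over its sides.

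\begin{lem}\label{loops}
For each $n\ge1$ there is a family $\Gamma_n$ of connected finite unions of segments in $X_n$ with the following properties. Each $\Sigma\in\Gamma_n$ meets $\Pi_{e_n}$ and contains a closed curve winding once around $o_0$. For every Borel function $\varrho\ge0$,
\begin{equation}\label{mod}
\Bigl(\inf_{\Sigma\in\Gamma_n}\int_\Sigma\varrho\,ds\Bigr)^2\le C\int_{X_n}\varrho^2\,dA ,
\end{equation}
where $ds$ and $dA$ refer to the flat metric.
\end{lem}

\begin{proof}
For $0<y<1/2$ let $\Phi_e(y)\subset\Pi_e$ consist of the two segments at height $y$ over the sides of $e$, together with the segment crossing $\Pi_e$ perpendicularly to $e$ at distance $y$ from a chosen end of $e$. This set is connected. If two edges have consecutive sides, their sets $\Phi_e(y)$ meet.

Let $J\subset[b_n,b_{n+1}]$ be the union of the $2^{n+1}$ open intervals belonging to the edges of generation $n$ of $\cT_n$. For $x\in J$, let $P_x$ consist of $e_n$ and of the edges of the path in $\cT$ from $x$ to $-x$. Put
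\[
\Sigma(x,y)=\{\|\tau\|=x\}\cup\bigcup_{e\in P_x}\Phi_e(y)\subset X_n .
\]
Any two edges at a vertex of degree $3$ have consecutive sides. So do $e_n$ and the first edge of $\cT_n$, and likewise for $\cT_n'$. Therefore $\bigcup_{e\in P_x}\Phi_e(y)$ is connected, and it contains $x+iy$ and $-x+iy$. Hence $\Sigma(x,y)$ is connected, and it contains a closed curve that crosses the ray $i[0,\infty)$ exactly once. This curve winds once around $o_0$. Let $\Gamma_n$ be the family of the sets $\Sigma(x,y)$.

Choose $x\in J$ and $y\in(0,1/2)$ independently and uniformly. The area of $X_n$ is at most $C4^n$. So the expected $\varrho$-length of $\{\|\tau\|=x\}$ is at most
\[
2^{-n-1}\int_{X_n}\varrho\,dA\le C\|\varrho\|_{L^2(X_n)}.
\]
The expected $\varrho$-length of $\Phi_e(y)$ is at most $4\|\varrho\|_{L^2(\Pi_e)}$. An edge $e$ of generation $j$ of $\cT_n$ or $\cT_n'$ belongs to $P_x$ with probability $p_e=2^{-j}$, and $p_{e_n}=1$. Thus
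\[
\sum_ep_e^2\le1+2\sum_{j\ge0}2^j4^{-j}=5 .
\]
By the Cauchy--Schwarz inequality, the expected $\varrho$-length of $\Sigma(x,y)$ is at most $C\|\varrho\|_{L^2(X_n)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{G}]
Let $\phi$ map $X$ conformally onto $\D$ or $\C$, with $\phi(o_0)=0$. There is $t_*>0$ with $|\phi|\ge t_*$ on every $X_n$.

\emph{Type and order.} Suppose that $\phi(\Sigma)$ meets $\overline D(0,t)$ for all $\Sigma\in\Gamma_1\cup\dots\cup\Gamma_n$. Consider the metric equal to $|du|/|u|$ on $\{t_*\le|u|\le3t\}$ and to zero elsewhere. Each $\phi(\Sigma)$ either stays in this annulus and surrounds $0$, or crosses $\{t<|u|<3t\}$. So its length is at least $1$. Summing \eqref{mod} over the first $n$ families gives
\begin{equation}\label{rad}
n\le C\log(3t/t_*).
\end{equation}
If $\phi(X)=\D$, this holds with $t=1$ for all $n$, which is absurd. So $\phi(X)=\C$, and $G=g\circ\phi^{-1}$ is an entire function in $\cM(S,4)$.

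Let $Z_n\subset X$ be the image of $\{\|\tau\|\le b_{n+1}\}$. It is compact and has connected complement. If $u\notin\phi(Z_n)$, the closed curves of Lemma~\ref{loops} for $\Gamma_1,\dots,\Gamma_n$ separate $0$ from $u$, so \eqref{rad} holds with $t=|u|$. Hence $\phi(Z_n)\supset D(0,ce^{cn})$. On $Z_n$ we have $\log|g|\le\pi b_{n+1}\le C2^n$. Therefore $G$ has finite order.

\emph{Large discs.} Put $u_n=\phi(o_n)$ and $a_n=\max_{\Pi_{e_n}}|\phi-u_n|$. Suppose that $a_n<|u_n|$. Each $\phi(\Sigma)$, $\Sigma\in\Gamma_n$, meets $\overline D(u_n,a_n)$. It also leaves $D(u_n,|u_n|)$, because it surrounds $0$. Apply \eqref{mod} to the metric $|du|/|u-u_n|$ on the annulus between these two discs. This gives $\log^2(|u_n|/a_n)\le C\log(|u_n|/a_n)$. So in all cases
\[
a_n\ge c|u_n| .
\]

Let $U_n$ be the open $3/4$-neighborhood of $e_n$ in the flat metric. It is simply connected, omits $o_0$, and contains $\Pi_{e_n}$ as a compact subset. The triples $(U_n,\Pi_{e_n},o_n)$, $n\ge1$, are all conformally isomorphic. By Koebe's theorem,
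\[
\phi(U_n)\supset D(u_n,ca_n).
\]
On this disc $|G|\le\cosh(3\pi/4)<6$. The disc omits $0$, so $a_n\le C|u_n|$, and hence $|u_{n+1}|\le C|u_n|$. Also $u_n\to\infty$. For large $t$, the first $n$ with $|u_n|\ge2t$ therefore provides the disc required in (b).

\emph{Normalization.} The two leaves of $\cT_1$ are at distance $3$ from $o_0$. At these points $g=1$ and the local degree is $1$. Precompose $G$ with an affine map so that they become $\pm1$. This gives (a), and preserves (b) with a different $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
We first show that
\begin{equation}\label{GG}
|G'(u)|\,|u^2-1|^{1/2}\ge c\,\br{G(u)}\,\delta(G(u))^{3/4}\qquad\text{for all }u\in\C .
\end{equation}
Near $u=\pm1$ this follows from Proposition~\ref{G}(a), since there $|G'|\asymp1$ and $|u^2-1|\asymp\delta(G(u))$. Elsewhere $|u^2-1|^{1/2}\asymp\br u$, so it suffices to prove $\|DG(u)\|\ge c\,\delta(G(u))^{3/4}$.

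Suppose that $\dist(G(u),S)>2^{-4}$. The inverse branch of $G$ on the largest disc around $G(u)$ that misses $S$ omits the point $1$, because $G(1)\in S$. So (K1) gives $\|DG(u)\|\ge\delta(G(u))/4\ge c$.

Suppose instead that $|G(u)-s|\le2^{-4}$ with $s\in S$. Write $u=\psi(\zeta)$ as in \eqref{root} with $\rho=1$, so that $|\zeta|\le1/2$. The domain $\psi(\D)$ contains only one point of $G^{-1}(S)$, so it omits $1$ or $-1$. By (K1), $|\psi'(\zeta)|\le8\br u$, and therefore $|G'(u)|\ge|G(u)-s|^{3/4}/(8\br u)$. This proves \eqref{GG}.

Let $T_N$ be the Chebyshev polynomial of degree $N$, and put
\[
F_1=G\circ T_N,\qquad F_2=G\circ\cos .
\]
The critical points of $T_N$ and of $\cos$ are simple, with critical values $\pm1$, and these two functions have no finite asymptotic values. By Proposition~\ref{G}(a), both $F_1$ and $F_2$ belong to $\cM(S,4)$. The function $F_1$ has finite order. We have
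\[
|T_N'(z)|=N\frac{|T_N(z)^2-1|^{1/2}}{|z^2-1|^{1/2}},\qquad|\cos'z|=|\cos^2z-1|^{1/2}.
\]
Together with \eqref{GG} this gives
\[
L(F_1)\ge cN,\qquad L(F_2)=\infty .
\]

It remains to check thickness. By Proposition~\ref{G}(b) there is $K'$ such that every disc of radius $K'$ lying far enough to the right contains a disc of radius $1/K'$ on which $|G\circ\exp|\le6$.

For large $|z|$, a branch of $\log T_N$ on $D(z,r_0|z|)$ has derivative $(1+o(1))N/w$ at each point $w$. It is therefore univalent with bounded distortion. Its image lies far to the right and contains a disc of radius $cNr_0$. If $cNr_0\ge K'$, then $D(z,r_0|z|)$ contains a disc of radius $c|z|/(NK')$ on which $|F_1|\le6$. So $F_1$ is $r_0$-thick for all large $N$.

Similarly, $\log\cos z=\mp iz-\log2+o(1)$ as $\operatorname{Im}z\to\pm\infty$. So every disc of radius $2K'$ outside a fixed horizontal strip contains a disc of fixed radius on which $|F_2|\le6$. Hence $F_2$ is $r$-thick for every $r$.

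For every $b\in\C$, the function $F_i(\cdot+b)$ has the same thickness and the same value of $L(\cdot)$ as $F_i$. Theorem~\ref{main} now gives (b), and it gives (a) when $N$ is large. Finally, for fixed large $L<L(F_i)$, the pairs $(a,b)$ for which $z\mapsto F_i(az+b)$ is $L$-expanding and slowly recurrent form a Borel set. By Lemma~\ref{large} and Proposition~\ref{excl}, each of its slices $b=\text{const}$ has infinite area. By Fubini's theorem this set has infinite measure in $\C^2$, and by Theorem~\ref{stoch} it consists of stochastic parameters. \qed

\end{document}
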